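\documentclass[prl,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Two acoustic branches in the many-body spectrum of a supersolid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of soft-core bosons in two dimensions show two acoustic branches in the density spectrum of the supersolid. Theory has accounted for them by assuming either a periodic condensate or hydrodynamics. Here we derive them from the many-body Hamiltonian. We consider soft disks with a slightly rounded edge, at large chemical potential and any fixed temperature. The thermodynamic limit is taken first, and the limit of large cluster occupation second. We prove that exactly two sharp acoustic peaks then exhaust the $f$-sum rule at long wavelength. Neither condensation nor crystalline order is assumed. We also obtain the dispersion and weight of the softer branch throughout the Brillouin zone. It is a Bose-Hubbard mode whose repulsion is screened by the lattice, and it has no roton minimum.
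\end{abstract}
\maketitle

A supersolid is both a crystal and a superfluid \cite{classic}, and its sound modes should reflect both properties. Saccani, Moroni and Boninsegni \cite{smb} tested this expectation by quantum Monte Carlo, for soft disks that freeze into a lattice of multiply occupied clusters. They found a longitudinal phonon and a softer branch, which resembles the mode of a Bose-Hubbard superfluid and appears gapless at reciprocal lattice vectors. Their evidence is a numerical Laplace inversion for up to about 500 particles.

The picture has since been developed through numerical Bogoliubov spectra \cite{bdg}, symmetry arguments \cite{wb} and hydrodynamics, which relates velocities and weights to elastic coefficients \cite{yoo,sindik,blakie}. The corresponding modes have been observed in trapped dipolar gases \cite{exp}. All these theories take the ordered state and its effective dynamics as their starting point.

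Rigorous results have not reached this phase. Bogoliubov spectra have been derived for confined systems \cite{confined}, and for positive-definite interactions in boxes whose size is limited by the density \cite{dn}. Mean-field time evolution has recently been studied with the thermodynamic limit taken first \cite{iterated}. For soft cores, the Gross-Pitaevskii (GP) ground state has been related to sphere packing \cite{abj} and proved to be non-uniform at high density, while its periodicity is posed as an open problem in Ref.~\cite{ln}. Moreover, an infinite two-dimensional gas at $T>0$ has no condensate around which to expand \cite{hohenberg}.

In this Article we prove that the two branches are present in the dynamic structure factor of the many-body system, in the thermodynamic limit followed by a high-density limit. To our knowledge this is the first such derivation for a self-assembled supersolid. The main idea is that the $f$-sum rule defines a scalar product involving only local equal-time averages. Local order, which can be deduced from the energy, then suffices to determine the response at all frequencies.

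We use the reduced units of Ref.~\cite{smb}, and consider bosons in a periodic square of area $A$ with
\begin{equation}
\mathcal H=-\frac12\sum_i\nabla_i^2+D\sum_{i>j}v(r_{ij}),\qquad v(r)=h\Big(\frac{r-1}{\eta}\Big).
\end{equation}
The profile $h(t)$ is smooth and non-increasing. It equals 1 for $t\le0$, vanishes precisely for $t\ge1$, and obeys $h''\ge-h'$ near $t=1$. An example is $h=[1+e^{1/(1-t)-1/t}]^{-1}$ on $(0,1)$. Thus $v$ is the soft-disk step, rounded over a width $\eta$.

Averages are grand canonical, at chemical potential $\mu$ and temperature $T\ge0$. Let $S(\bk,\omega)$ be the dynamic structure factor per particle of $\hat\rho_{\bk}=\sum_je^{i\bk\cdot x_j}$. By the $f$-sum rule,
\begin{equation}
d\nu_{\bk}(\omega)=\frac{2\omega}{k^2}\,(1-e^{-\omega/T})\,S(\bk,\omega)\,d\omega,\qquad\omega\ge0,
\end{equation}
is a probability distribution. It is the quantity that we determine.

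Set $\ep^2=1/2\mu$ and $\lambda=D/\mu$. In terms of the field $\psi=\sqrt\lambda\,a$, the operator $\mathcal G=(\mathcal H-\mu N)/\mu$ is $\lambda^{-1}$ times the normal-ordered form of
\begin{equation}\label{gp}
\mathcal E=\int\Big[\ep^2|\nabla\psi|^2+\tfrac12\rho\,(v*\rho)-\rho\Big],\qquad\rho=|\psi|^2 .
\end{equation}
Let $\psi_*\ge0$ minimize $\mathcal E$ per unit area among functions with the full symmetry of a triangular lattice, the spacing $d\in[1,3/2]$ being optimized as well. Call $e_*$ the minimum, $Q$ the hexagonal cell, and $m=\int_Q\psi_*^2$. The cluster occupation is $K=m\mu/D$, so $D\to0$ at fixed $\mu$ is a limit of high density.

On Bloch functions of wavevector $\bk$, with the scalar product of $L^2(Q)$, define
\begin{equation}
L_-=-\ep^2\nabla^2+v*\psi_*^2-1,\qquad L_+f=L_-f+2\psi_*\,v*(\psi_*f),\qquad g=e^{i\bk\cdot x}\psi_* .
\end{equation}
Write the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$ as $(\omega_n/\mu)^2$, with $\omega_0\le\omega_1\le\dots$. Let $Z_n$ be the squared overlaps of the eigenvectors with the normalized vector $L_-^{1/2}g$. Let $E(\bk)/\mu$ be the lowest band of $L_-$. Its curvature gives the GP superfluid fraction, $E=\rho_sk^2/2+O(k^4)$.

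Finally, let $d_0$ minimize $r^2[1+6v(r)]$ over $r\ge1$, and put $m_0=1/[1+6v(d_0)]$. With sums over the six nearest neighbors at distance $d_0$, define
\begin{equation}
U=1+\sum_{\bR}v(\bR)\cos\bk\cdot\bR,\qquad
\bb=\sum_{\bR}\nabla v(\bR)\sin\bk\cdot\bR,\qquad
\Phi=\sum_{\bR}\nabla\nabla v(\bR)\,(1-\cos\bk\cdot\bR),
\end{equation}
and $\Gamma=[9m_0d_0^2v''(d_0)-1]/8$.

Our result consists of three statements. \emph{They hold for every sufficiently small $\eta$, every $\mu\ge\mu_0(\eta)$ and every fixed $T\ge0$.} The sign $\simeq$ means that the ratio of the two sides tends to 1 as $\mu\to\infty$.

(I) \emph{Suppose that $k>0$ is not the length of a reciprocal lattice vector. Take any sequence with $A\to\infty$, $D\to0$ and allowed wavevectors tending to $\bk$, with no relation imposed between $A$ and $D$. Along a subsequence, $\nu_{\bk}$ converges weakly to an average of $\sum_nZ_n\delta(\omega-\omega_n)$ over orientations of the lattice.}

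(II) \emph{Exactly three bands are gapless. At fixed $\mu$, each lies between two positive multiples of the distance $q$ from $\bk$ to the reciprocal lattice. Uniformly for bounded $\bk$ with $q>0$,}
\begin{equation}\label{bands}
\omega_0^2\simeq2KD\,\big(U-\bb\cdot\Phi^{-1}\bb\big)\,E(\bk),\qquad
\omega_{1,2}^2\simeq KD\times(\text{eigenvalues of }\Phi),
\end{equation}
\begin{equation}\label{weight}
Z_0=\frac{2E(\bk)}{k^2}\Big[1+\bk\cdot\Phi^{-1}\bb+o(1)\,\frac kq\Big]^2 .
\end{equation}

(III) \emph{There are isotropic velocities $0<c_-<c_+$ and a weight $0<Z_-<1$ such that, for every bounded continuous $F$,}
\begin{equation}\label{main}
\lim_{k\to0}\ \limsup_{D\to0}\ \limsup_{A\to\infty}\ \Big|\int F(\omega/k)\,d\nu_{\bk}(\omega)-Z_-F(c_-)-(1-Z_-)F(c_+)\Big|=0 .
\end{equation}
\emph{They satisfy}
\begin{equation}\label{speeds}
c_+^2\simeq\mu\Gamma,\qquad c_-^2\simeq\mu\rho_s(1-1/\Gamma),\qquad Z_-\simeq\rho_s(1-1/\Gamma)^2 .
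\end{equation}

The proof has three steps. We show that $\psi_*$ is the only minimizer of (\ref{gp}), we compute its linear response, and we show that the many-body response converges to it. Throughout the proof, energies and frequencies are in units of $\mu$. The letters $c,C$ denote positive constants, and $O(\ep^\infty)$ is smaller than every power of $\ep$. Derivatives $v'$ and $v''$ without argument are taken at $d_0$.

\medskip
The first step concerns a random field $\psi$ whose law is translation invariant, with finite mean energy $e$ per unit area. Let $\mathcal M$ be the compact manifold of all translates, rotations and constant phase multiples of $\psi_*$. We claim that
\begin{equation}\label{crystal}
e\ge e_*,\quad\text{with equality only if }\psi\in\mathcal M\text{ almost surely.}
\end{equation}
Below, $\overline{\sum}$ denotes the mean of a sum per unit area.

We begin without kinetic energy. Among triangular lattices of point masses with spacing at least 1, the best is $\sigma_0$, with spacing $d_0$ and masses $m_0$. Its energy per area is $-p$, where $p=m_0/(\sqrt3d_0^2)$. Comparison with the spacing $1+\eta$ gives $v(d_0)=O(\eta)$, and stationarity gives
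\begin{equation}\label{force}
3m_0d_0v'=-1,\qquad\text{hence}\qquad v''\ge|v'|/\eta\ge c/\eta .
\end{equation}
Put $\underline v=\min(v,1/48)$, and fix a small $\theta$ with $\eta\ll\theta$. Integrating $v''(r)\ge-v'(r)/\eta$ shows that $v(d_0+s)$ exceeds its tangent at $d_0$ by at least $|v'|\eta(e^{-s/\eta}-1+s/\eta)$. Where the differential inequality is unavailable, or $v>1/48$, the function $\underline v$ exceeds a constant while the tangent is $O(\theta)$. Therefore
\begin{equation}\label{tangent}
\underline v(d_0+s)-v(d_0)-v's\ge c\,s^2/\theta\qquad(|s|\le\theta),
\end{equation}
with $c$ independent of $\theta$ and $\eta$.

Consider masses $m_i=m_0+\tau_i$ at points with mutual distances at least 1. Let $a_i$ be the area of the part of the Voronoi cell within distance 1 of site $i$. Put $\gamma_i=m_0^2/2+m_0\tau_i-\tau_i^2/2$ and
\begin{equation}
W_i=\tfrac12m_i^2-m_i+pa_i+\tfrac12\sum_{j\ne i}\big[m_im_jv(r_{ij})+(\gamma_i-\gamma_j)\underline v(r_{ij})\big].
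\end{equation}
The antisymmetric term averages to zero. The energy per area in excess of $-p$ is thus $\overline{\sum}W_i$, plus $p$ times the fraction of the plane not covered by the truncated cells. We call these two contributions the cost.

A site has at most six neighbors within the range of $v$, so $z=\sum_{j\neq i}\underline v(r_{ij})-6v(d_0)$ lies in $[-C\eta,1/8]$. Using $m_im_j\ge\gamma_i+\gamma_j$ and $m_0\tau_iz\ge-\tau_i^2/4-m_0^2z^2$, we obtain
\begin{equation}\label{site}
W_i\ge\tfrac3{16}\tau_i^2+m_0^2(z/2-z^2)+p\,(a_i-\sqrt3d_0^2/2).
\end{equation}
The local form of the disk-packing theorem \cite{toth} states that $a_i\ge\sqrt3/2$, with equality only when the neighbors form a regular hexagon of radius 1. By compactness, $a_i\ge\sqrt3/2+c(\theta)$ unless six neighbors lie within $\theta/2$ of such a hexagon. At a non-hexagonal site, (\ref{site}) therefore gives $W_i\ge c(1+\tau_i^2)$ for small $\eta$.

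At a hexagonal site, let $d_0+s_j$ be the six distances and $\pi/3+\alpha_j$ the six angles. For $s=0$ the area is $(d_0^2/4)\sum_j\tan(\pi/6+\alpha_j/2)$, which is strictly convex. Hence
\[
a_i-\sqrt3d_0^2/2\ge\frac{d_0}{2\sqrt3}\sum s_j+c\sum\alpha_j^2-C\sum s_j^2 .
\]
Write $z=v'\sum s_j+z'$, so that $z'\ge(c/\theta)\sum s_j^2$ by (\ref{tangent}). From $z\le1/8$ we get $z^2\le z'/4+(v'\sum s_j)^2$. The terms of (\ref{site}) linear in $s_j$ cancel by (\ref{force}). For small $\theta$ this leaves
\begin{equation}\label{coercive}
W_i\ge c\Big(\tau_i^2+\sum s_j^2+\sum\alpha_j^2\Big).
\end{equation}
The parameters $\theta$ and $\eta$ are fixed from now on. The potential $V_0=v*\sigma_0$ satisfies
\begin{equation}\label{well}
V_0(y)-V_0(0)\ge c|y|^2\qquad(|y|\le0.7).
\end{equation}
For $|y|\le\theta$ this follows by summing (\ref{tangent}) over the neighbors. For larger $|y|$, one neighbor is within distance 1.

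An arbitrary density $\rho$ reduces to separated masses by a randomized form of the Motzkin-Straus argument \cite{ms}. Take a grid of squares of side $1/2$. Move the mass of each square to one of its points, drawn with probability proportional to $\rho$. Then visit all pairs of squares at distance at most 1, in finitely many rounds, each a periodic family of disjoint pairs. If the two masses of a pair are within distance 1, give their sum to one of them, chosen with probability proportional to its mass.

Since $v=1$ up to distance 1 and the choices in a round are independent, the mean density and mean energy are preserved. The outcome has mutual distances greater than 1. A random shift of the scheme keeps its law translation invariant. Given $\rho$ and the shift, the outcomes in regions more than a fixed distance apart are independent.

Say that $\rho$ is $\delta$-crystalline at $x$ if it differs from a rigid copy of $\sigma_0$ by at most $\delta$, when tested on 1-Lipschitz functions supported within distance 10 of $x$. \emph{There is a radius $R_1\ge30$ such that, if $\rho$ is not $\delta$-crystalline at $x$, the mean cost within distance $R_1$ of $x$ is at least some $c(\delta)>0$.}

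To see this, take a sequence of densities whose mean cost tends to zero. By the bounds on $W_i$, a subsequence of the outcomes converges in law, inside the disk, to a random copy of $\sigma_0$. For large $R_1$, its restrictions to two distant disks of radius 2 are independent, yet each determines the other. The copy is therefore not random. The second moments of the masses are bounded, so $\rho$, which is the mean outcome, converges to the same copy.

We can now describe $\psi_*$. Gaussian clusters give $e_*\le-p+C\ep$, so the preceding statement forces $\psi_*^2$ to approach a copy of $\sigma_0$ as $\ep\to0$. By symmetry, $d\to d_0$, $m\to m_0$, and $V_*=v*\psi_*^2\to V_0$ with all derivatives. In particular $V_*$ obeys (\ref{well}). The GP equation is $L_-\psi_*=0$, and by reflection symmetry $\psi_*>0$ is the Neumann ground state of $L_-$ on $Q$.

The harmonic approximation and the decay estimates for a nondegenerate well \cite{simon} now give the following facts. The number $\kappa=1-V_*(0)$ is $O(\ep)$. The lowest Neumann levels are $0,\Omega,\Omega,2\Omega$ up to $o(\ep)$, where $\Omega^2=6m_0\ep^2(v''+v'/d_0)$. The first three states are asymptotically spanned by $\psi_*$ and $y\psi_*$. Away from the sites, $\psi_*$ and its derivatives are $O(\ep^\infty)$. With $\|u\|_\ep^2=\int_Q(\ep^2|\nabla u|^2+|y|^2|u|^2)$, we have
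\begin{equation}\label{harm}
\ep\|u\|^2\le C\|u\|_\ep^2,\qquad\|\psi_*\|_\ep^2\le C\ep,\qquad
\langle w,L_-w\rangle\ge c\|w\|_\ep^2\quad(w\perp\psi_*),
\end{equation}
where the last expression is the Neumann form on $Q$.

We return to the random field. Replacing $\psi$ by $|\psi|$ does not raise $e$. Call $x$ bad if $\rho$ is not $\delta$-crystalline there, or if the kinetic energy within distance 10 exceeds $\delta$. Let $\beta$ be the probability of a bad point within distance 1 of the origin. For any other fixed distance, the probability is at most $C\beta$.

Away from bad points we define cluster centers as follows. Let $\phi$ be smooth, radial, non-decreasing, supported in $|x|\le1/4$, and equal to $|x|^2/2$ plus a constant near 0. Near each atom of the approximating lattice, $\phi*\rho$ has a unique minimum $x_i$. These centers form a slightly distorted triangulation. Map the reference lattice onto it, affinely on each triangle. Let $C_i$ be the image of $Q$ around $x_i$, let $m_i$ be its mass, and let $u_i$ be $|\psi|$ pulled back to $Q$. Then $\|u_i\|_\ep^2\le C\delta$.

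For centers farther than 11 from all bad points, put $n_i=\rho1_{C_i}-m_i\delta_{x_i}$. The measure $\tilde\rho=\rho-\sum n_i$ has these clusters collapsed to points. The energy of $|\psi|$ is exactly the classical energy of $\tilde\rho$, plus the kinetic energy outside the collapsed cells, plus the sum of
\begin{equation}
B_i=\ep^2\int_{C_i}\big|\nabla|\psi|\big|^2+n_i(v*\tilde\rho)+\tfrac12\sum_jn_i(v*n_j).
\end{equation}
By the definition of $x_i$, we may write
\begin{equation}\label{taylor}
n_i(F)=\int_{C_i}\rho(x)\,\big[F(x)-F(x_i)-\nabla F(x_i)\cdot\nabla\phi(x-x_i)\big]\,dx,
\end{equation}
where the bracket is $O(|x-x_i|^2)$. The potential appearing in $B_i$ is $v*(\rho+\tilde\rho)/2$, which is within $C\delta$ of a copy of $V_0$ in $C^2$ norm. Thus (\ref{well}) gives
\begin{equation}\label{Bpos}
B_i\ge c\|u_i\|_\ep^2 .
\end{equation}

Apply the random reduction to $\tilde\rho$. Call a center interior if it is farther than $R_1$ from all bad points; the reduction leaves it and its surroundings untouched. Put $f_i=W_i+B_i-(e_*+p)a_i$. Then
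\begin{equation}\label{account}
e-e_*\ge\overline{\sum}_{\rm int}f_i+Y-C\ep\beta,\qquad Y\ge c(\delta)\beta .
\end{equation}
Here $Y$ collects the remaining cost, the remaining $B_i$ and the kinetic energy outside collapsed cells, all of them nonnegative. The bound on $Y$ holds because $\tilde\rho=\rho$ within distance 10 of every bad point.

We expand $f_i$ about the perfect crystal, where it vanishes. Its variables are the bond extensions $s_{jl}=r_{jl}-d$, the mass changes $t_j=m_j-m$ and the shape changes $w_j=u_j-\psi_*$, within three bonds of $i$. Realizable bond lengths form a smooth manifold, and we extend $f_i$ off it by orthogonal projection. We also add to $B_i$ the vanishing term $\kappa(m_i-\int_{C_i}\rho)$, use (\ref{taylor}), and treat $m_j$ and $u_j$ as independent.

Apart from $\kappa m_i$, the function $B_i$ is then a sum of quadratic and quartic forms in the $u_j$. These forms, and their derivatives in $s$ and $t$, are bounded in the norm $\|\cdot\|_\ep$ uniformly in $\ep$. Since $\|\psi_*\|_\ep=O(\sqrt\ep)$, the gradient of $B_i$ is $O(\sqrt\ep)$. For the same reason its quadratic part is $\langle w_i,L_-w_i\rangle$, up to a form of norm $O(\sqrt\ep)$.

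Write $u_i=\alpha\psi_*+w^\perp$, with $\alpha\ge0$ and $w^\perp\perp\psi_*$. The actual mass of the cell gives $|\alpha-1|\le|\alpha^2-1|\le C(|t_i|+|s|+\|w^\perp\|^2)$. By (\ref{harm}),
\[
\langle w_i,L_-w_i\rangle\ge c\|w_i\|_\ep^2-C\ep(t_i^2+|s|^2).
\]
The gradient and Hessian of $W_i$ tend to their values at $\sigma_0$, where $W_i$ vanishes and obeys (\ref{coercive}). With $\Delta_i=t_i^2+\sum_{j\sim i}s_{ij}^2+\|w_i\|_\ep^2$, Taylor's formula yields
\begin{equation}\label{local}
f_i\ge\ell_i+c\Delta_i-\zeta\sum_{j\ {\rm near}\ i}\Delta_j,\qquad\zeta=O(\sqrt\delta)+o(1).
\end{equation}
The linear form $\ell_i$ has coefficients that are $o(1)$ as $\ep\to0$.

The forms $\ell_i$ cancel in the bulk. By lattice symmetry, their sum has the same coefficient for every $s_{jl}$, the same coefficient for every $t_j$, and the same point-group invariant functional for every $w_j$. These are the derivatives of $f_i$ under uniform symmetric variations. The mass derivative is $V_*(0)-1+\kappa=0$. The shape derivative is $2L_-\psi_*=0$. The derivative in the spacing then vanishes because $d$ is optimal. Uncancelled terms lie within a fixed distance of a bad point, and contribute $o(1)\beta$.

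It remains to absorb the terms $\zeta\Delta_j$ on the rim, meaning the non-interior sites within three bonds of an interior one. Equations (\ref{coercive}) and (\ref{Bpos}) give $Y\ge c\,\overline{\sum}_{\rm rim}\Delta_j-o(1)\beta$, with $c$ independent of $\delta$. We use this for one half of $Y$, and (\ref{account}) for the other. Choosing first $\delta$ and then $\ep$ small, we arrive at
\[
e-e_*\ge c\,\overline{\sum}_{\rm int}\Delta_i+\tfrac14c(\delta)\beta .
\]
If $e=e_*$, there are no bad points and every $\Delta_i$ vanishes, so $|\psi|$ is a copy of $\psi_*$. Since $\psi_*>0$, the phase must be constant. This proves (\ref{crystal}).

\medskip
The second step is the linear response of $\psi_*$. The soft frequency is $O(\ep^\infty)$, so we need relative errors, uniform as $q\to0$. Let $\chi_{\bR}(x)=\chi_0(x-\bR)$ be a smooth, compactly supported, symmetric partition of unity, with $\chi_0=1$ near the origin. Put $\bp_{\bR}=i\chi_{\bR}\nabla\psi_*/m$. Every Bloch function has a unique decomposition
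\begin{equation}
f=\sum_{\bR}e^{i\bk\cdot\bR}\Big(\frac{t}{2m}\chi_{\bR}\psi_*+\bz\cdot\bp_{\bR}\Big)+w,\qquad w\perp\psi_*,\ y\psi_*\ \text{ on }Q .
\end{equation}
Here $t$ changes the occupations and $\bz$ displaces the clusters. Set $[f]^2=|t|^2+q^2|\bz|^2+\|w\|_\ep^2$. We claim that, uniformly in $\bk$,
\begin{equation}\label{Lplus}
\langle f,L_+f\rangle=\tfrac12\big(U|t|^2+2\,{\rm Re}\,\bar t\,\bb\cdot\bz+\bar\bz\cdot\Phi\bz\big)+\langle w,L_-w\rangle+o(1)[f]^2 .
\end{equation}

Translation invariance gives $\sum_{\bR}L_+\bp_{\bR}=0$. When $L_+$ acts on the displacement term, we may therefore replace $e^{i\bk\cdot\bR}$ by $e^{i\bk\cdot\bR}-1=O(q)$, which also removes $\bR=0$. On $Q$ this yields $L_+(f-w)=\psi_*F+O(\ep^\infty)[f]$, where, in $C^2$ norm,
\[
F(y)=t\sum_{\bR}e^{i\bk\cdot\bR}v(y-\bR)+i\sum_{\bR}(e^{i\bk\cdot\bR}-1)\,\bz\cdot\nabla v(y-\bR)+o(1)[f].
\]
Pairing with the occupation term gives $\bar tF(0)/2=\bar t(Ut+\bb\cdot\bz)/2$, within the stated error. Pairing with $w$ removes the constant and linear parts of $F$, and leaves $O(\sqrt\ep)[f]^2$. The same orthogonality gives $\langle w,(L_+-L_-)w\rangle=O(\ep)\|w\|_\ep^2$. By inversion symmetry, the displacement block is $\sum_{\bR}(\cos\bk\cdot\bR-1)\int\bar\bp_0\otimes L_+\bp_{\bR}$. For $\bR\ne0$ the integral tends to $-\frac12\nabla\nabla v(\bR)$. This proves (\ref{Lplus}).

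By (\ref{force}) we have $\Phi\ge cq^2/\eta$, whereas $U\ge1/2$ and $|\bb|\le Cq$, with constants independent of $\eta$. For small $\eta$, the form $\langle f,L_+f\rangle$ is thus bounded above and below by multiples of $[f]^2$.

The numbers $\omega_n^{-2}$ are the eigenvalues of $M=L_+^{-1/2}L_-^{-1}L_+^{-1/2}$. In terms of its normalized eigenvectors $e_n$,
\begin{equation}\label{Zn}
Z_n=\omega_n^2\,|\langle e_n,L_+^{-1/2}g\rangle|^2/(m\ep^2k^2).
\end{equation}
Let $\varphi$ be the normalized lowest Bloch state, and write $L_-^{-1}=|\varphi\rangle\langle\varphi|/E+\mathcal R$. The Neumann gap gives $\|\mathcal R\|\le C/\ep$.

The identity $\langle\psi_*u,L_-\psi_*u\rangle=\ep^2\int_Q\psi_*^2|\nabla u|^2$ gives $E\ge\ep^2q^2\min\psi_*^2/\max\psi_*^2$. With $u=\sum e^{i\bk\cdot\bR}\chi_{\bR}$, it also gives $E\le q^2O(\ep^\infty)$ and $\varphi=u\psi_*/\sqrt m+q\,O(\ep^\infty)$. Consequently
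\begin{equation}\label{overlaps}
\langle\varphi,f\rangle=\frac{t}{2\sqrt m}+o(1)[f],\qquad
\langle g,f\rangle=\frac{t-\bk\cdot\bz}{2}+o(1)\frac kq[f].
\end{equation}
Here we used that the overlaps of $u\psi_*$ and $g$ with the displacement term vanish at $\bk=0$, and converge together with their first derivatives in $\bk$. From $L_-(y\psi_*)=-2\ep^2\nabla\psi_*$ we also get
\begin{equation}\label{reduced}
\langle f,\mathcal Rf\rangle=\frac{|\bz|^2}{4m\ep^2}+\langle w,\mathcal Rw\rangle+O(\ep^\infty)\big(|t|^2+|\bz|^2+\|w\|_\ep^2\big).
\end{equation}

Thus $M$ is the sum of a rank-one operator of norm $\langle\varphi,L_+^{-1}\varphi\rangle/E$ and a remainder of norm at most $C/(\ep q)^2$. The remainder is smaller by a factor $O(\ep^\infty)$, uniformly in $\bk$. The rank-one part therefore determines $\omega_0$ and $e_0$. Minimizing (\ref{Lplus}) at fixed $t$ gives $\bz=-\Phi^{-1}\bb\,t$, whence
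\[
\langle\varphi,L_+^{-1}\varphi\rangle\simeq\frac1{2m\,(U-\bb\cdot\Phi^{-1}\bb)} .
\]
Together with (\ref{Zn}) and (\ref{overlaps}), this gives $\omega_0$ in (\ref{bands}) and $Z_0$ in (\ref{weight}), once the units are restored.

Up to $O(\ep^\infty)/q^2$, the other eigenvalues of $M$ are the min-max values of the ratio of (\ref{reduced}) to (\ref{Lplus}) on $\langle\varphi,f\rangle=0$. On that subspace $t=o(1)[f]$, and $\bz$ decouples from $w$. The $\bz$ sector gives $\omega^2\simeq2m\ep^2\Phi\le12m\ep^2v''$. The $w$ sector gives $\omega^2\ge4\Omega^2[1-o(1)]$, which is larger by (\ref{force}) and does not depend on $q$. This proves (II).

Next let $k\to0$ at fixed $\ep$, in a direction $\mathbf n$. After removing the factor $e^{i\bk\cdot x}$, the operators $L_\pm$ are analytic in $\bk$, and $g=\psi_*$. By (\ref{Lplus}), the kernel of $L_+$ at $\bk=0$ is spanned by the components of $\nabla\psi_*$. Analytic perturbation theory gives
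\[
L_+^{-1/2}=J_{\bk}\Lambda_{\bk}^{-1/2}J_{\bk}^\dagger+\Sigma_{\bk}.
\]
Here $J_{\bk}$ is an analytic, point-group covariant isometry from $\mathbb C^2$ onto the two low states. The operator $\Sigma_{\bk}$ is continuous and acts on their complement, and $\Lambda_{\bk}\ge c(\ep)k^2$.

Tensors of rank at most four with hexagonal symmetry are isotropic. Therefore $\Lambda_{\bk}/k^2$ tends to a combination of $1$ and $\mathbf n\otimes\mathbf n$. Likewise $J_{\bk}^\dagger\varphi/k$ and $J_{\bk}^\dagger\psi_*/k$ tend to multiples of $\mathbf n$, and $J_0^\dagger\mathcal RJ_0$ is scalar. It follows that $k^2M$ and $L_+^{-1/2}g$ converge in norm, uniformly in $\mathbf n$.

The limiting vector lies in the plane spanned by $\Sigma_0\psi_*$ and $J_0\mathbf n$, and the limiting operator leaves that plane invariant. Their components in this basis do not depend on $\mathbf n$. At most two velocities therefore carry weight.

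No weight escapes to infinite velocity. Indeed $L_-g=\ep^2(k^2\psi_*-2i\bk\cdot\nabla\psi_*)$, and $\langle\nabla\psi_*,L_+\nabla\psi_*\rangle=O(k^2)$ because it is smooth, nonnegative and zero at $\bk=0$. Hence
\[
\sum_nZ_n\omega_n^2=\frac{\langle L_-g,L_+L_-g\rangle}{m\ep^2k^2}=O(k^2).
\]

For small $k$, Eq.~(\ref{force}) gives $\bb=-\bk/m_0$ and $\Phi\bk=\Gamma k^2\bk/m_0$ to leading order, with $\Gamma>1$. By (II), the lowest band supplies one peak, with $c_-$ and $Z_-$ as in (\ref{speeds}). Its weight is positive and $O(\ep^\infty)$, and all other bands are faster. The rest of the weight thus forms exactly one more peak.

Its velocity follows from $\langle g,L_+^{-1}g\rangle=m\ep^2k^2\sum_nZ_n/\omega_n^2$. By (\ref{Lplus}) and (\ref{overlaps}), the terms with $n\ge1$ add up to $\frac12\bk\cdot\Phi^{-1}\bk+o(1)$. Hence $c_+^2\simeq2\ep^2\Gamma$, which is (\ref{speeds}) in the original units. The convergence is uniform in the orientation, so (III) will follow from (I).

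\medskip
The third step is the proof of (I). Now $\ep$ and $T$ are fixed, $\lambda\to0$, and constants do not depend on $\lambda$ or $A$. We first need bounds on local occupations.

Take smooth nonnegative cutoffs $\chi$ and $\tilde\chi$ inside a fixed square, which contains $N_\Box$ particles. Let $\chi$ equal 1 on a small disk and have support of diameter less than 1, and let $\tilde\chi=1$ on that support. Put $G=[\sum_j\tilde\chi(x_j)]^n$, $F_i=\chi(x_i)G$ and $X_{\bp}=a(\chi e_{\bp})G$, where $e_{\bp}$ are the normalized plane waves of the square.

For an eigenstate $\Psi$ of $\mathcal G$ with eigenvalue $\mathcal G_\Psi$, integration by parts gives $\langle F_i\Psi,(\mathcal G-\mathcal G_\Psi)F_i\Psi\rangle=\ep^2\langle\Psi,|\nabla F_i|^2\Psi\rangle$. Separating the energy of particle $i$ from that of the others, we find
\begin{equation}\label{remove}
\sum_{\bp}\langle X_{\bp}^\dagger[\mathcal G,X_{\bp}]\rangle
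=\sum_i\Big\langle\ep^2|\nabla F_i|^2+F_i^2-\lambda F_i^2\sum_{j\ne i}v(r_{ij})\Big\rangle-\ep^2\mathcal T .
\end{equation}
Here $\mathcal T=\sum_{\bp}|\bp|^2\langle X_{\bp}^\dagger X_{\bp}\rangle$ is the thermal average of $\sum_i\|\nabla_i(F_i\Psi)\|^2$.

At $T=0$ the left side is nonnegative. At $T'=T/\mu>0$, detailed balance and the inequality $\omega\ge-s-T'e^{-(\omega+s)/T'}$ give
\[
\langle X^\dagger[\mathcal G,X]\rangle\ge-s\langle X^\dagger X\rangle-T'e^{-s/T'}\langle XX^\dagger\rangle .
\]
We use this with $s=\ep^2|\bp|^2/2$ and sum over $\bp$. If $N_\circ$ counts the particles in the small disk, (\ref{remove}) becomes
\[
\tfrac12\ep^2\mathcal T+\lambda\langle N_\circ^{2n+1}(N_\circ-1)\rangle\le C_n\langle(1+N_\Box)^{2n+1}\rangle .
\]
Finitely many translates of the disk cover the square. Translation invariance and H\"older's inequality then give, for every $n$,
\begin{equation}\label{moments}
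\langle(\lambda N_\Box)^n\rangle\le C_n,\qquad\lambda^{2n+1}\mathcal T\le C_n .
\end{equation}

We now use a theorem of Ammari and Nier \cite{an}. If all moments of $\lambda N$ are bounded, a subsequence of states has a Wigner measure, which is a probability law for a classical field $\psi$. Averages of normal-ordered polynomials with compact kernels converge to their classical averages under this law.

Apply the theorem to the restrictions of the Gibbs state to larger and larger squares. The resulting laws are consistent, and define a translation-invariant law $P$ for a field on the plane. By (\ref{moments}) and Rellich's theorem, the convergence extends to locally supported kernels that are bounded operators times at most one gradient. Such kernels are compact relative to the local kinetic energy.

The coherent state built on $\psi_*$, cut off at the edge of the box, bounds the grand potential by $A[e_*+o(1)]/\lambda$. For every $s>0$, comparison with an ideal gas bounds the entropy by $s\langle\sum_i(1-\nabla_i^2)\rangle+C_sA$. By (\ref{moments}) the entropy is therefore $o(A/\lambda)$, and $\lambda\langle\mathcal G\rangle/A\le e_*+o(1)$. The kinetic energy is lower semicontinuous and the other terms converge, so $P$ has $e\le e_*$. By (\ref{crystal}), \emph{$P$ is supported on $\mathcal M$.}

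To pass from this static information to the spectrum, introduce the scalar product
\begin{equation}
(X,X')=\frac{\langle[X^\dagger,[\mathcal G,X']]\rangle}{\langle N\rangle}
=\frac1{\langle N\rangle}\sum_{j,l}(\pi_l-\pi_j)(\mathcal G_j-\mathcal G_l)\,\overline{X_{jl}}\,X'_{jl},
\end{equation}
where $\mathcal G_j$ are the levels and $\pi_j$ their Gibbs weights. It is nonnegative, and $\mathcal L=[\mathcal G,\,\cdot\,]$ is self-adjoint with respect to it. The normalized spectral measure of $\hat\rho_{\bk}$ is the even extension of $\nu_{\bk}$. It therefore suffices to find the limit of $(\hat\rho_{\bk},(\mathcal L-z)^{-1}\hat\rho_{\bk})$ for non-real $z$.

We use observables $X=\lambda^{-1}:\!\mathcal X\!:$ with $\mathcal X=\int dy\,e^{i\bk\cdot y}F(\psi(\cdot+y))$, where $F$ is a polynomial with smooth compactly supported kernels. Say that $F$ has type 0 if its factors are $\psi(x_j)$ and $\bar\psi(x_j)$. It has type 1 if factors $|\psi(x_j)|^2$ are also allowed, and type 2 if one factor $\bar\psi\nabla\psi(x_j)$ is allowed as well.

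By Wick's theorem, the commutator of two such observables is given by their Poisson bracket, plus finitely many terms with extra powers of $\lambda$. Each factor contains at most one creation and one annihilation operator, so contractions merge factors and produce no divergence. After integration by parts, $\mathcal L$ maps type 0 to type 1, and type 1 to type 2. The commutator of type 1 with type 2 is of type 2. Hence $(X,X')$ converges whenever $X$ and $X'$ have type at most 1.

To evaluate the limit, put $\Xi_X=(\delta\mathcal X/\delta\bar\psi,-\delta\mathcal X/\delta\psi)$, and let $\mathsf H$ be the Hessian of $\mathcal E$. The gradient of $\mathcal E$ vanishes on $\mathcal M$. There the Poisson brackets reduce to
\begin{equation}\label{limit}
\Xi_{\mathcal LX}\to\sigma_3\mathsf H\,\Xi_X,\qquad
(X,X')\to\frac1m\int dP(\psi)\,\langle\Xi_X,\mathsf H\,\Xi_{X'}\rangle ,
\end{equation}
with $\sigma_3={\rm diag}(1,-1)$ and the last scalar product taken over one cell.

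At $\psi_*$ we have $\mathsf H(f,\pm f)=(L_\pm f,\pm L_\pm f)$ and $\Xi_{\hat\rho}=(g,-g)$. The assumption on $k$ makes $\mathsf H$ strictly positive for every orientation. Thus $\sigma_3\mathsf H$ is self-adjoint for $\langle\cdot,\mathsf H\,\cdot\rangle$. Its square acts on $(f,-f)$ as $L_+L_-$, and exchanging the two components reverses its sign. The normalized spectral measure of $\Xi_{\hat\rho}$ is therefore the even extension of $\sum_nZ_n\delta(\omega-\omega_n)$.

It remains to realize $\Xi=(\sigma_3\mathsf H-z)^{-1}\Xi_{\hat\rho}$ by an observable. The position, orientation and phase of the crystal are random, so the observable must read them locally from the field. The function $\Xi(\psi;x)$ is smooth in $x$ and continuous in $\psi\in\mathcal M$. It obeys
\begin{equation}\label{cov}
e^{i\bk\cdot y}\,\Xi(\psi(\cdot+y);x-y)=\Xi(\psi;x).
\end{equation}

Since $\mathcal M$ is compact, finitely many linear functionals with smooth compactly supported kernels embed it in a Euclidean space. For $\psi$ near $\mathcal M$ in these coordinates, let $r=r(\psi)$ be the nearest point of $\mathcal M$. Take $\chi_\ell(x)=\ell^{-2}\chi(x/\ell)$, now normalized to unit integral, and set
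\begin{equation}
F(\psi)=\int\chi_\ell\,\big[\Xi_1(r)\,(\bar\psi-\bar r)-\Xi_2(r)\,(\psi-r)\big].
\end{equation}
On $\mathcal M$, differentiating the explicit $\psi$ and $\bar\psi$ produces $\chi_\ell\Xi$. By (\ref{cov}), its contribution to $\Xi_X$ is exactly $\Xi$.

Differentiating $r$ produces a combination of the fixed kernels. Its coefficients are integrals of $\chi_\ell\Xi$ against tangent vectors of $\mathcal M$, which are periodic functions times polynomials of degree at most one. The wavevector $\bk$ keeps a positive distance from every rotated reciprocal lattice. These integrals therefore vanish as $\ell\to\infty$, uniformly on $\mathcal M$.

Now fix a large $\ell$. Approximate $\chi_\ell\Xi(r)$ in $C^3$ norm by a finite combination of fixed smooth kernels, with coefficients smooth in $r$. Then $F$ is a smooth function of finitely many linear functionals. By Weierstrass' theorem it can be approximated on $\mathcal M$, with its first derivatives, by a polynomial. We obtain an observable $X$ of type 0 for which $\Xi_X$ is arbitrarily close to $\Xi$ in $C^3$ norm, uniformly on $\mathcal M$.

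The residual $X'=(\mathcal L-z)X-\hat\rho_{\bk}$ has type 1. By (\ref{limit}), its limiting norm is as small as we wish. Self-adjointness of $\mathcal L$ gives
\[
\big|(\hat\rho_{\bk},(\mathcal L-z)^{-1}\hat\rho_{\bk})-(\hat\rho_{\bk},X)\big|^2\le\frac{2\ep^2k^2\,(X',X')}{|{\rm Im}\,z|^2}.
\]
Again by (\ref{limit}), the limit of $(\hat\rho_{\bk},X)$ is arbitrarily close to $m^{-1}\int dP\,\langle\Xi_{\hat\rho},\mathsf H\,\Xi\rangle$. The Stieltjes transforms thus converge to that of the averaged Bogoliubov spectrum. This proves (I), and with it (III).

\medskip
These formulas make precise the analogy with the Bose-Hubbard model proposed in Ref.~\cite{smb}. The bands $\omega_{1,2}$ are the acoustic phonons of a classical cluster crystal \cite{neuhaus}, and only the longitudinal one contributes to (\ref{main}). On a rigid lattice with large occupation, the soft branch would obey $\omega^2=2KDUE$. In the supersolid, a change of occupation displaces the neighboring clusters, and $U$ is reduced by $\bb\cdot\Phi^{-1}\bb$.

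This correction vanishes at the midpoint of the zone edge, where $\bb=0$. That agrees with the separation of tunneling and lattice motion found at the band edge in one dimension \cite{platt}. At long wavelength the correction is the factor $1-1/\Gamma$, and the velocities (\ref{speeds}) are consistent with the hydrodynamic relations of Refs.~\cite{yoo,sindik}.

The behavior at a reciprocal lattice vector, which a finite simulation cell cannot resolve, is also determined. The soft frequency vanishes linearly in $q$, so there is no roton minimum. If that vector is approached at an angle $\vartheta$ to its own direction, (\ref{weight}) gives $Z_0\to\rho_s[\cos^2\vartheta/\Gamma^2+o(1)]$. Along the direction scanned in Ref.~\cite{smb}, the branch thus keeps a finite share of the $f$-sum rule as its frequency goes to zero.

The scope of the theorem is limited in three ways. First, it requires a rounded edge, large $\mu$ and $K\to\infty$, so it does not cover the sharp step with $K\approx10$ simulated in Ref.~\cite{smb}. Second, the limit $k\to0$ is taken last, and we obtain neither linewidths nor long-range order at finite $K$. Third, scattering that carries a vanishing share of the $f$-sum rule, such as a narrow quasi-elastic line, is not controlled.

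In summary, we have derived the two acoustic branches of a cluster supersolid from a translation-invariant Hamiltonian with a short-range pair repulsion. The derivation holds with the thermodynamic limit taken first, and at temperatures where no global condensate exists. It gives the dispersion of both branches and the weight of the softer one, quantities accessible to Bragg spectroscopy.

\section{Acknowledgements}
The reduction of planar crystallization to local inequalities follows the tradition of Ref.~\cite{cryst}. The detailed-balance bound is a form of the energy-entropy inequality for equilibrium states \cite{br}, and the use of a scalar product on observables is due to Bogoliubov, Kubo and Mori \cite{mori}.

\begin{thebibliography}{99}
\bibitem{classic} Gross, E. P. {\it Phys. Rev.} {\bf 106}, 161 (1957); Andreev, A. F. \& Lifshitz, I. M. {\it Sov. Phys. JETP} {\bf 29}, 1107 (1969); Leggett, A. J. {\it Phys. Rev. Lett.} {\bf 25}, 1543 (1970).

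\bibitem{smb} Saccani, S., Moroni, S. \& Boninsegni, M. Excitation spectrum of a supersolid. {\it Phys. Rev. Lett.} {\bf 108}, 175301 (2012).

\bibitem{bdg} Kunimi, M. \& Kato, Y. {\it Phys. Rev. B} {\bf 86}, 060510 (2012); Macr\`i, T., Maucher, F., Cinti, F. \& Pohl, T. {\it Phys. Rev. A} {\bf 87}, 061602 (2013); Poli, E., Baillie, D., Ferlaino, F. \& Blakie, P. B. Excitations of a two-dimensional supersolid. arXiv:2407.01072.

\bibitem{wb} Watanabe, H. \& Brauner, T. Spontaneous breaking of continuous translational invariance. {\it Phys. Rev. D} {\bf 85}, 085010 (2012).

\bibitem{yoo} Yoo, C.-D. \& Dorsey, A. T. Hydrodynamic theory of supersolids. {\it Phys. Rev. B} {\bf 81}, 134518 (2010).

\bibitem{sindik} \v{S}indik, M., Zawi\'slak, T., Recati, A. \& Stringari, S. Sound, superfluidity, and layer compressibility in a ring dipolar supersolid. {\it Phys. Rev. Lett.} {\bf 132}, 146001 (2024).

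\bibitem{blakie} Blakie, P. B. Acoustic fluctuations of two-dimensional dipolar supersolids. arXiv:2608.06800.

\bibitem{exp} Natale, G. {\it et al.} {\it Phys. Rev. Lett.} {\bf 123}, 050402 (2019); Tanzi, L. {\it et al.} {\it Nature} {\bf 574}, 382 (2019); Guo, M. {\it et al.} {\it Nature} {\bf 574}, 386 (2019).

\bibitem{confined} Seiringer, R. The excitation spectrum for weakly interacting bosons. {\it Commun. Math. Phys.} {\bf 306}, 565 (2011); Nam, P. T. \& Seiringer, R. Collective excitations of Bose gases in the mean-field regime. arXiv:1402.1153.

\bibitem{dn} Derezi\'nski, J. \& Napi\'orkowski, M. Excitation spectrum of interacting bosons in the mean-field infinite-volume limit. {\it Ann. Henri Poincar\'e} {\bf 15}, 2409 (2014).

\bibitem{iterated} Locally uniform-in-time control for the effective dynamics of weakly interacting bosons in the iterated high-density thermodynamic limit. arXiv:2612.11427.

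\bibitem{abj} Aftalion, A., Blanc, X. \& Jerrard, R. L. {\it Phys. Rev. Lett.} {\bf 99}, 135301 (2007).

\bibitem{ln} Lewin, M. \& Nam, P. T. Positive-density ground states of the Gross-Pitaevskii equation. arXiv:2310.03495.

\bibitem{hohenberg} Hohenberg, P. C. Existence of long-range order in one and two dimensions. {\it Phys. Rev.} {\bf 158}, 383 (1967).

\bibitem{toth} Fejes T\'oth, L. {\it Lagerungen in der Ebene, auf der Kugel und im Raum} (Springer, 1953), Chap. III. The bound already holds for the part of the cell within distance $1/\sqrt3$ of the site.

\bibitem{ms} Motzkin, T. S. \& Straus, E. G. Maxima for graphs and a new proof of a theorem of Tur\'an. {\it Canad. J. Math.} {\bf 17}, 533 (1965).

\bibitem{simon} Simon, B. Semiclassical analysis of low lying eigenvalues I. {\it Ann. Inst. H. Poincar\'e A} {\bf 38}, 295 (1983); Helffer, B. {\it Semi-Classical Analysis for the Schr\"odinger Operator and Applications} (Springer, 1988).

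\bibitem{an} Ammari, Z. \& Nier, F. Mean field limit for bosons and infinite dimensional phase-space analysis. {\it Ann. Henri Poincar\'e} {\bf 9}, 1503 (2008), Sec. 6, in particular Corollary 6.14.

\bibitem{neuhaus} Neuhaus, T. \& Likos, C. N. Phonon dispersions of cluster crystals. {\it J. Phys.: Condens. Matter} {\bf 23}, 234112 (2011).

\bibitem{platt} Platt, L. M., Baillie, D. \& Blakie, P. B. Supersolid spectroscopy. arXiv:2412.15552.

\bibitem{cryst} Radin, C. The ground state for soft disks. {\it J. Stat. Phys.} {\bf 26}, 365 (1981); Theil, F. A proof of crystallization in two dimensions. {\it Commun. Math. Phys.} {\bf 262}, 209 (2006).

\bibitem{br} Bratteli, O. \& Robinson, D. W. {\it Operator Algebras and Quantum Statistical Mechanics 2} (Springer, 1997), Sec. 5.3.

\bibitem{mori} See Mori, H. Transport, collective motion, and Brownian motion. {\it Prog. Theor. Phys.} {\bf 33}, 423 (1965).
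\end{thebibliography}
\end{document}
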